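\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
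\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\tT}{\widetilde{T}_X}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}

\begin{document}

\title{A short proof of Smirnov's theorem on\\ the adjoint Grassmannian of type F}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smirnov proved that the adjoint Grassmannian of type $\rF_4$ carries a full
rectangular Lefschetz collection of $24$ equivariant vector bundles.
We give a short proof of this theorem. Fullness is deduced from two Koszul
complexes and a few filtrations of trivial bundles, and the only previously
known exceptional collection that it requires is the one on $\bP^1$.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Since the work of Beilinson \cite{Be} and Kapranov \cite{Ka}, explicit full
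exceptional collections have been found on many rational homogeneous spaces;
see \cite{Fo} for a survey. For exceptional groups the examples include the
Cayley plane \cite{FM} and the coadjoint and adjoint varieties of type
$\rF_4$ \cite{BKS,Sm}. Samokhin and van der Kallen \cite{SvdK} have since shown
that every rational homogeneous space has some full exceptional collection.
That result does not decide whether a given collection is full, since in
general even a collection of maximal length need not be \cite{Kr}.

This paper concerns the collection found by Smirnov in \cite{Sm}. Let $\rG$ be
the simple group of type $\rF_4$ over an algebraically closed field $\Bbbk$ of
characteristic zero. The \textsf{adjoint Grassmannian} is $X=\rG/\rP$, where
$\rP$ is the maximal parabolic subgroup attached to the simple root $\alpha_1$
in Bourbaki's numbering. It has dimension $15$, and $\omega_X\cong\cO(-8)$.
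Besides line bundles, the collection involves the irreducible equivariant
bundle $\cU=\cU^{\omega_4}$ of rank $6$, and the bundle $\tT$ of rank $16$ defined
by the unique non-split extension
\begin{equation}\label{eq:extension}
  0\to\cO\to\tT\to T_X\to 0 .
\end{equation}

\begin{theorem}[{Smirnov \cite[Theorem 1.1]{Sm}}]\label{theorem:main}
The $24$ $\rG$-equivariant vector bundles
\begin{equation}\label{eq:collection}
  \cO,\ \cU,\ \tT,\ \cO(1),\ \cU(1),\ \tT(1),\ \dots,\ \cO(7),\ \cU(7),\ \tT(7)
\end{equation}
form a full exceptional collection in $\Db(X)$. It is a rectangular Lefschetz
collection, and it is invariant under $\Aut(X)$.
\end{theorem}

As explained in \cite{Sm}, this theorem settled the last open case of
\cite[Conjecture 1.7]{KS}.

The difficult part is fullness. Smirnov follows a method of Kuznetsov \cite{Ku}.
He realises $\OG(2,8)$ as the zero locus $Z$ of a section of $\cU$, restricts to
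$Z$ by means of the Koszul complex, and then invokes the full exceptional
collection on $Z$, whose construction is one of the main results of \cite{KS}.
We keep his restriction to $Z$ and his use of the $26$- and $52$-dimensional
representations of $\rG$. Our proof of exceptionality is a condensed form of
his. The proof of fullness becomes simpler in three ways.
\begin{enumerate}
\item No exceptional collection on $\OG(2,8)$ is needed. A second Koszul complex
and a short induction (Lemma~\ref{lemma:containments-Z}) take us from $Z$ to a
conic.
\item The only bundles that we restrict to $Z$ are twists of $\cO$, $\cU$ and
$\cU\otimes\cU$. So we need not analyse $\tT|_Z$. The seven complexes and eleven
families of containments in \cite[\S4.2]{Sm} are replaced by one lemma on
tensoring with $\cU$ (Lemma~\ref{lemma:containments-X}).
\item We only need $Z$ to be a connected component of a zero locus, which is
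checked by differentiating at one point (Lemma~\ref{lemma:Z}). This replaces
the study of symmetric spaces, linear sections and triality in \cite[\S4.1]{Sm}.
\end{enumerate}
No statement from \cite{Sm} or \cite{KS} is used in the proofs. Apart from
generalities on representations and derived categories, we use the
Borel--Weil--Bott theorem, a few tensor product decompositions for $\Sp_6$, and
Demazure's description of $\Aut(X)$.

Notation and the required cohomology groups are collected in
\S\ref{section:preliminaries}. Exceptionality is proved in
\S\ref{section:exceptionality}, and fullness in \S\ref{section:fullness}.

\section{Preliminaries}
\label{section:preliminaries}

We say that a vector bundle \textsf{has factors} $E_1,\dots,E_r$ if it has an
increasing filtration by subbundles with these successive quotients. A full
triangulated subcategory is \textsf{thick} if it is closed under direct
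summands. If such a subcategory contains all but one of the terms in the list
formed by a bundle and its factors, then it contains the remaining one.
Restrictions of objects of derived categories are always derived.

\subsection{Roots and levels}

Fix a maximal torus $\rT\subset\rP$. We use an orthonormal basis
$\varepsilon_0,\dots,\varepsilon_3$ of $\bQ^4$ in which the roots of $\rG$ are
\begin{equation*}
  \pm\varepsilon_i\pm\varepsilon_j\quad(\text{short}),\qquad
  \pm2\varepsilon_i,\quad
  \pm\varepsilon_0\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3\quad(\text{long}).
\end{equation*}
The simple roots are
$\alpha_1=\varepsilon_0-\varepsilon_1-\varepsilon_2-\varepsilon_3$,
$\alpha_2=2\varepsilon_3$, $\alpha_3=\varepsilon_2-\varepsilon_3$ and
$\alpha_4=\varepsilon_1-\varepsilon_2$. The weights are the integer vectors
$(m;\lambda_1,\lambda_2,\lambda_3)$ with even sum, and
\begin{equation*}
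  \omega_1=(2;0,0,0),\qquad \omega_4=(1;1,0,0),\qquad \rho=(8;3,2,1).
\end{equation*}
We call the coordinate $m$ the \textsf{level} of a weight. It defines a grading
$M=\bigoplus M_m$ on every representation of $\rT$. The Lie algebra $\fg$ of
$\rG$ has levels $-2,\dots,2$. We adopt the convention that $\rP$ contains the
negative Borel subgroup, so that its Lie algebra is $\fg_{\le0}$, with
nilradical $\fg_{<0}$ and Levi subalgebra $\fg_0=\mathfrak{sp}_6\oplus\Bbbk$.

Let $V$ be the $26$-dimensional representation of $\rG$, of highest weight
$\omega_4$. Its weights are the short roots, each with multiplicity one, and
zero, with multiplicity two.

\subsection{Equivariant vector bundles}

Taking the fibre at $x=[\rP]\in X$ identifies equivariant vector bundles on $X$
with representations of $\rP$. For a weight $(m;\lambda)$ with
$\lambda_1\ge\lambda_2\ge\lambda_3\ge0$ we write
$\cE^\lambda_m=\cE^{\lambda_1\lambda_2\lambda_3}_m$ for the irreducible bundle
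with this highest weight. Its fibre is the irreducible representation
$[\lambda]$ of $\Sp_6$, placed in level $m$. Thus
\begin{equation*}
  \cO(t)=\cE^{000}_{2t},\qquad \cU=\cE^{100}_1,\qquad
  \cE^\lambda_m(t)=\cE^\lambda_{m+2t},\qquad
  (\cE^\lambda_m)^\vee=\cE^\lambda_{-m}.
\end{equation*}
In particular, $\cU^\vee\cong\cU(-1)$.

For a representation $M$ of $\rP$ the subspaces $M_{\le m}$ are
subrepresentations. The unipotent radical acts trivially on the quotients
$M_{\le m}/M_{<m}$, so these are determined by their weights. Since $T_X$ and
$\Omega_X$ have fibres $\fg/\fg_{\le0}$ and $\fg_{<0}$, we find that
\begin{align}
  \label{eq:factors-T}
  T_X\quad&\text{has factors}\quad \cE^{111}_1,\ \ \cO(1);\\
  \label{eq:factors-V}
  V\otimes\cO\quad&\text{has factors}\quad \cU(-1),\ \ \cE^{110}_0,\ \ \cU;\\
  \label{eq:factors-g}
  \fg\otimes\cO\quad&\text{has factors}\quad \Omega_X,\ \ \cE^{200}_0\oplus\cO,\ \ T_X.
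\end{align}

\subsection{Tensor operations}

Under tensor products levels add, while the labels $\lambda$ behave as they do
for $\Sp_6$. We need the following standard decompositions (see, for instance,
the tables in \cite{OV}):
\begin{equation}\label{eq:Sp6}
\begin{aligned}
  {}[100]\otimes[100]&=[200]\oplus[110]\oplus[000],\qquad
    &\Lambda^2[100]&=[110]\oplus[000],\\
  {}[100]\otimes[200]&=[300]\oplus[210]\oplus[100],
    &\Lambda^3[100]&=[111]\oplus[100],\\
  {}[111]\otimes[200]&=[311]\oplus[210]\oplus[111],
    &\Lambda^{6-k}[100]&=\Lambda^k[100],\\
  {}[100]\otimes[111]&=[211]\oplus[110],
    &\Lambda^2[110]&=[211]\oplus[200].
\end{aligned}
\end{equation}

\subsection{Cohomology of irreducible bundles}

By the Borel--Weil--Bott theorem, the irreducible bundle of highest weight $\mu$
is acyclic if $\mu+\rho$ is orthogonal to a root. Otherwise let $w$ be the
element of the Weyl group for which $w(\mu+\rho)$ is dominant. Then the only
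non-zero cohomology group is in degree $\ell(w)$, and it is the irreducible
representation of highest weight $w(\mu+\rho)-\rho$.

\begin{lemma}\label{lemma:cohomology}
\
\begin{enumerate}
\item Every bundle $\cE^\lambda_{-8}$ is acyclic.
\item Let $\lambda\in\{000,110,200,100,111,210,300,311\}$ and $-10\le m\le0$.
Then $\cE^\lambda_m$ is acyclic, with two exceptions:
$H^\bullet(X,\cO)=\Bbbk$ and $H^\bullet(X,\cE^{111}_{-1})=\Bbbk[-1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $(m;\lambda)+\rho=(n;p,q,r)$, so that $n=m+8$ has the parity of $p+q+r$.
This vector is orthogonal to a root whenever
\begin{equation}\label{eq:walls}
  |n|\in\{0,\ p,\ q,\ r,\ |p\pm q\pm r|\}.
\end{equation}
This proves (1). In (2) we have $-2\le n\le8$. The values of $|n|\le8$ that have
the right parity and satisfy \eqref{eq:walls} are as follows:
\begin{equation*}
\begin{array}{c|c|l}
  \lambda&(p,q,r)&|n|\\ \hline
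  000&(3,2,1)&0,2,4,6\\
  110&(4,3,1)&0,2,4,6,8\\
  200&(5,2,1)&0,2,4,6,8\\
  100&(4,2,1)&1,3,5,7
\end{array}
\qquad\qquad
\begin{array}{c|c|l}
  \lambda&(p,q,r)&|n|\\ \hline
  111&(4,3,2)&1,3,5\\
  210&(5,3,1)&1,3,5,7\\
  300&(6,2,1)&1,3,5,7\\
  311&(6,3,2)&1,3,5,7
\end{array}
\end{equation*}
Only two vectors remain, namely $(8;3,2,1)=\rho$ and
$(7;4,3,2)=s_{\alpha_1}(\rho)$. They give the two exceptions.
\end{proof}

\section{Exceptionality of the collection}
\label{section:exceptionality}

We start with a direct construction of $\tT$.

\begin{lemma}\label{lemma:Ttilde}
We have $\Ext^1(T_X,\cO)=\Bbbk$. The non-split extension $\tT$ is
$\rG$-equivariant, its dual $\tT^\vee$ is acyclic, and $\tT^\vee\cong\tT(-1)$.
\end{lemma}

\begin{proof}
Let $e$ span the $\rP$-stable line $\fg_{-2}$, which is the fibre of $\cO(-1)$.
Its centraliser is the $\rP$-submodule $\fg^e=\mathfrak{sp}_6\oplus\fg_{<0}$.
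Let $E$ be the equivariant bundle with fibre $\fg/\fg^e$. It is an extension of
$T_X$ by $\cO$. If $\kappa$ is the Killing form, the form
$\kappa(e,[\xi,\eta])$ on $\fg$ has kernel $\fg^e$. Hence $E^\vee\cong E(-1)$.

Since $E^\vee$ is a proper subbundle of $\fg^\vee\otimes\cO$, its global sections
form a proper $\rG$-submodule of $\fg^\vee$, and so they vanish. By
\eqref{eq:factors-T} and Lemma~\ref{lemma:cohomology} we have
$H^\bullet(X,\Omega_X)=\Bbbk[-1]$. The connecting map
$H^0(X,\cO)\to H^1(X,\Omega_X)$ of the sequence
$0\to\Omega_X\to E^\vee\to\cO\to0$ is injective, hence bijective. Thus $E^\vee$
is acyclic and the extension does not split, so $E\cong\tT$.
\end{proof}

By \eqref{eq:extension} and \eqref{eq:factors-T},
\begin{equation}\label{eq:factors-Ttilde}
  \tT\quad\text{has factors}\quad \cO,\ \ \cE^{111}_1,\ \ \cO(1).
\end{equation}

\begin{lemma}\label{lemma:products}
Let $E,E'\in\{\cU,\tT\}$.
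\begin{enumerate}
\item The bundle $E(-j)$ is acyclic for $1\le j\le4$.
\item The bundle $E\otimes E'(-j)$ is acyclic for $1\le j\le5$, except that
$H^\bullet(X,E\otimes E(-1))=\Bbbk$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tT(-1)$, part (1) is contained in Lemma~\ref{lemma:Ttilde}. In the other
cases of (1) all irreducible factors are acyclic by
Lemma~\ref{lemma:cohomology}. The same lemma gives (2) for
\begin{equation*}
  \cU\otimes\cU(-j)=\cE^{200}_{2-2j}\oplus\cE^{110}_{2-2j}\oplus\cO(1-j).
\end{equation*}

It remains to treat $E(-j)\otimes\tT$, which we do by descending induction on
$j$. For $j=5$, each irreducible factor either has level $-8$ or is one of
$\cU(-5)$, $\cU(-4)$, $\cO(-5)$, $\cO(-3)$, $\cE^{111}_{-9}$, $\cE^{111}_{-7}$.
All of them are acyclic by Lemma~\ref{lemma:cohomology}.

Let $1\le j\le4$. The bundle $E(-j)$ is acyclic by (1), and
$E(-j)\otimes\tT^\vee\cong E(-j-1)\otimes\tT$ is acyclic by induction. Hence
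$E(-j)\otimes\Omega_X$ is acyclic too. Tensoring \eqref{eq:extension} and
\eqref{eq:factors-g} with $E(-j)$, we obtain
\begin{equation*}
  H^i(X,E(-j)\otimes\tT)\cong H^i(X,E(-j)\otimes T_X)
  \cong H^{i+1}(X,E(-j)\otimes\cE^{200}_0).
\end{equation*}
By \eqref{eq:Sp6} and \eqref{eq:factors-Ttilde}, the irreducible factors of the
last bundle are
\begin{equation*}
\begin{aligned}
  &\cE^{300}_{1-2j},\ \ \cE^{210}_{1-2j},\ \ \cE^{100}_{1-2j}
    &&\quad\text{if } E=\cU,\\
  &\cE^{200}_{-2j},\ \ \cE^{311}_{1-2j},\ \ \cE^{210}_{1-2j},\ \
   \cE^{111}_{1-2j},\ \ \cE^{200}_{2-2j}
    &&\quad\text{if } E=\tT.
\end{aligned}
\end{equation*}
By Lemma~\ref{lemma:cohomology} the only one that is not acyclic is
$\cE^{111}_{-1}$. It occurs for $E=\tT$ and $j=1$, and its cohomology is
$\Bbbk[-1]$, as required.
\end{proof}

For $t\in\bZ$ we define the \textsf{blocks}
\begin{equation*}
  A_{2t}=\{\cO(t)\},\qquad A_{2t+1}=\{\cU(t),\tT(t)\}.
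\end{equation*}
Twisting by $\cO(1)$ takes $A_m$ to $A_{m+2}$, and duality takes $A_m$ to
$A_{-m}$. The sequence \eqref{eq:collection} consists of the blocks
$A_0,\dots,A_{15}$.

\begin{proposition}\label{proposition:exceptional}
The sequence \eqref{eq:collection} is an exceptional collection.
\end{proposition}

\begin{proof}
Let $E\in A_{m+d}$ and $E'\in A_m$ with $0\le d\le15$. We claim that
$\Ext^\bullet(E,E')$ is $\Bbbk$ if $E=E'$, and zero otherwise. Serre duality
$\Ext^i(E,E')\cong\Ext^{15-i}(E',E(-8))^\vee$ replaces $d$ by $16-d$, so we may
assume that $d\le8$. If $E$ and $E'$ are both line bundles, then
$E^\vee\otimes E'=\cO(-d/2)$ and Lemma~\ref{lemma:cohomology} applies. If exactly
one of them is, apply Lemma~\ref{lemma:products}(1) with $j=(d+1)/2$. If neither
is, apply Lemma~\ref{lemma:products}(2) with $j=d/2+1$.
\end{proof}

\section{Fullness of the collection}
\label{section:fullness}

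In \S\ref{subsection:geometry} we construct subvarieties $X\supset Z\supset C$
through $x$, with $C\cong\bP^1$, each cut out in the preceding one by a section
of a vector bundle. In \S\ref{subsection:containments} we locate the terms of
the two Koszul complexes. In \S\ref{subsection:conclusion} we deduce that an
object orthogonal to \eqref{eq:collection} vanishes on $C$, and hence everywhere.

\subsection{Two zero loci}
\label{subsection:geometry}

Let $Y'\subset Y$ be smooth connected projective varieties, and let $\cN$ be a
vector bundle on $Y$ whose rank is the codimension of $Y'$. We say that a section
$s$ of $\cN$ \textsf{cuts out} $Y'$ if at every point of $Y'$ it vanishes and has
surjective differential. The zero scheme of $s$ is then smooth of dimension
$\dim Y'$ along $Y'$, so $Y'$ is one of its connected components. We allow other
components.

\begin{lemma}\label{lemma:koszul}
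Suppose that a section of $\cN$ cuts out $Y'$. Let $E$ be a vector bundle on $Y$
and let $F\in\Db(Y)$. If $\Ext^\bullet(E\otimes\Lambda^k\cN,F)=0$ for all $k$, then
$\Ext^\bullet(E|_{Y'},F|_{Y'})=0$.
\end{lemma}

\begin{proof}
The Koszul complex $\Lambda^\bullet\cN^\vee$ is exact outside the zero scheme, and
near $Y'$ it resolves $\cO_{Y'}$. An object of $\Db(Y)$ splits according to the
connected components of its support \cite[Lemma 3.9]{Hu}, so $\cO_{Y'}$ is a
direct summand of this complex in $\Db(Y)$. By assumption
$\Lambda^\bullet\cN^\vee\otimes E^\vee\otimes F$ has no hypercohomology. Hence
neither does $\cO_{Y'}\otimes E^\vee\otimes F$.
\end{proof}

Our sections come from $V$. The fibre of $\cU$ at $x$ is $V/V_{\le0}=V_1$, and a
vector $v\in V$ defines the section $s_v\colon g\mapsto g^{-1}v \bmod V_{\le0}$.
It is invariant under the stabiliser of $v$. If $v\in V_0$, then $s_v$ vanishes at
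$x$, and its differential there satisfies
\begin{equation}\label{eq:differential}
  ds_v(\xi)=-\xi v\qquad\text{for }\xi\in\fg_1.
\end{equation}
To evaluate this we use a basic fact about representations of $\mathfrak{sl}_2$:
a root vector $e_\alpha$ maps the weight space of $\mu$ \emph{onto} that of
$\mu+\alpha$ whenever $\langle\mu,\alpha^\vee\rangle\ge-1$. This inequality holds
if $\mu=0$, and also if $\mu$ is a short root and $\alpha$ is a long root.

Let $\rH\subset\rG$ be the subgroup of type $\rD_4$ generated by $\rT$ and the
long root subgroups, and let $\fh$ be its Lie algebra. Put
\begin{equation*}
  Z=\rH\cdot x=\rH/(\rH\cap\rP).
\end{equation*}
As $\rH\cap\rP$ is parabolic in $\rH$, this is a smooth projective variety of
dimension $\dim\fh_{>0}=9$. (It is $\OG(2,8)$, but we will not need this.)

Modulo the lattice spanned by the long roots, the weights of $V$ fall into four
classes. This gives a decomposition of $\rH$-modules
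\begin{equation*}
  V=V^{\rT}\oplus W_1\oplus W_2\oplus W_3,
\end{equation*}
where $\rH$ acts trivially on the zero weight space $V^\rT$, and $W_i$ has the
weights $\pm\varepsilon_0\pm\varepsilon_i$ and $\pm\varepsilon_j\pm\varepsilon_k$.
Here and below, when $i,j,k$ occur together, $\{i,j,k\}=\{1,2,3\}$. Accordingly,
\begin{equation}\label{eq:splitting}
  \cU|_Z=\cS_1\oplus\cS_2\oplus\cS_3,
\end{equation}
where $\cS_i$ is the rank two quotient of $W_i\otimes\cO_Z$ whose fibre has the
weights $\varepsilon_0\pm\varepsilon_i$. In particular, $\det\cS_i=\cO_Z(1)$.
(These are the dual tautological bundle and the two spinor bundles of
\cite{KS}.) We omit the tensor sign in products of the $\cS_i$, and we put
$\cQ=\cS_1\cS_2\cS_3$.

The Levi subgroup of $\rH\cap\rP$ has the roots $\pm2\varepsilon_1$,
$\pm2\varepsilon_2$, $\pm2\varepsilon_3$. Filtering by level and comparing weights
as before, we see that on $Z$
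\begin{align}
  \label{eq:factors-W}
  W_i\otimes\cO\quad&\text{has factors}\quad
    \cS_i(-1),\ \ \cS_j\cS_k(-1),\ \ \cS_i;\\
  \label{eq:factors-h}
  \fh\otimes\cO\quad&\text{has factors}\quad
    \cO(-1),\ \ \cQ(-2),\ \
    \cO\oplus\textstyle\bigoplus_i(\Sym^2\cS_i)(-1),\ \ \cQ(-1),\ \ \cO(1).
\end{align}

\begin{lemma}\label{lemma:Z}
The subvariety $Z\subset X$ is cut out by a section of $\cU$.
\end{lemma}

\begin{proof}
The codimension of $Z$ is $6$. The weights of $V_1$ are the six short roots
$\alpha$ of level one, and for each of them $e_\alpha$ is non-zero on $V^\rT$.
Choose $v\in V^\rT$ outside the six kernels. Then $\fg_1v=V_1$, so by
\eqref{eq:differential} the section $s_v$ vanishes at $x$ with surjective
differential. Since $s_v$ is $\rH$-invariant, the same holds at every point of $Z$.
\end{proof}

Let $\rK\cong\SL_2$ be the subgroup of $\rH$ with roots $\pm2\varepsilon_0$, and
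put $C=\rK\cdot x\cong\bP^1$. The weight of a vector with respect to the torus of
$\rK$ is its level. The fibre of $\cS_3$ is concentrated in level one, so
\begin{equation}\label{eq:S-on-C}
  \cS_3|_C\cong\cO_{\bP^1}(1)^{\oplus2}.
\end{equation}

\begin{lemma}\label{lemma:C}
The curve $C\subset Z$ is cut out by a section of
$\cN=\cS_1^{\oplus2}\oplus\cS_2^{\oplus2}$.
\end{lemma}

\begin{proof}
The codimension of $C$ is $8$. Choose non-zero vectors $v_\pm\in W_1$ of weights
$\varepsilon_3\mp\varepsilon_2$, and $w_\pm\in W_2$ of weights
$-\varepsilon_3\mp\varepsilon_1$. They have level zero, so they are fixed by $\rK$,
because $V_{\pm2}=0$. Hence they define a $\rK$-invariant section of $\cN$ that
vanishes at $x$. By \eqref{eq:differential}, it suffices to show that the map
\begin{equation*}
  \fh_1\to\cN_x,\qquad \xi\mapsto(\xi v_+,\ \xi v_-,\ \xi w_+,\ \xi w_-)
\end{equation*}
is surjective. A basis of $\fh_1$ is given by the root vectors $e_\alpha$ with
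$\alpha=(1;a,b,c)$ and $a,b,c\in\{\pm1\}$.

If $c=-1$, then $e_\alpha v_b$ is a non-zero vector of weight
$\varepsilon_0+a\varepsilon_1$. If $c=1$, then $e_\alpha w_a$ is a non-zero vector
of weight $\varepsilon_0+b\varepsilon_2$. In both cases the other three components
vanish, since their weights would have a coordinate equal to $\pm2$. So the eight
root vectors are mapped to a basis of $\cN_x$.
\end{proof}

\subsection{Auxiliary containments}
\label{subsection:containments}

Let $\cD[a,b]\subset\Db(X)$ be the thick subcategory generated by the blocks
$A_a,\dots,A_b$. Twisting by $\cO(1)$ takes it to $\cD[a+2,b+2]$.

\begin{lemma}\label{lemma:containments-X}
\
\begin{enumerate}
\item Tensoring with $\cU$ takes $\cD[a,b]$ into $\cD[a-2,b+4]$.
\item For every $k$ we have $\Lambda^k\cU\in\cD[0,6]$ and
$\cU\otimes\Lambda^k\cU\in\cD[1,7]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:extension} and its dual, $T_X$ and $\Omega_X$ lie in $\cD[-1,1]$.
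Hence \eqref{eq:factors-V}, \eqref{eq:factors-g} and \eqref{eq:factors-Ttilde} give
\begin{equation}\label{eq:step-1}
  \cE^{110}_0,\ \cE^{200}_0\in\cD[-1,1],\qquad \cE^{111}_1\in\cD[0,2].
\end{equation}
Using first \eqref{eq:Sp6}, and then \eqref{eq:factors-V} tensored with $\cU$, we
deduce that
\begin{equation}\label{eq:step-2}
  \cU\otimes\cU\in\cD[1,3],\qquad \cU\otimes\cE^{110}_0\in\cD[-1,3].
\end{equation}
By \eqref{eq:factors-V}, the trivial bundle $\Lambda^2V\otimes\cO$ has factors
\begin{equation*}
  (\Lambda^2\cU)(-2),\quad \cU\otimes\cE^{110}_0(-1),\quad
  \Lambda^2\cE^{110}_0\oplus\big(\cU\otimes\cU(-1)\big),\quad
  \cU\otimes\cE^{110}_0,\quad \Lambda^2\cU .
\end{equation*}
The four outer ones lie in $\cD[-3,3]$ by \eqref{eq:step-2}. Hence so does the
middle one, and so does its direct summand
$\cE^{211}_0\subset\Lambda^2\cE^{110}_0$. Therefore
\begin{equation}\label{eq:step-3}
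  \cU\otimes\cE^{111}_1=\cE^{211}_0(1)\oplus\cE^{110}_0(1)\in\cD[-1,5].
\end{equation}
By \eqref{eq:factors-Ttilde} it follows that $\cU\otimes\tT\in\cD[-1,5]$. We also
have $\cU\otimes\cU\in\cD[1,3]$ and $\cU\otimes\cO\in\cD[1,1]$. These three
containments and their twists prove (1).

By \eqref{eq:Sp6}, the irreducible summands of the bundles $\Lambda^k\cU$ are
\begin{equation*}
  \cO(t)\ \ (0\le t\le3),\qquad \cU(t)\ \ (0\le t\le2),\qquad
  \cE^{110}_0(1),\qquad \cE^{110}_0(2),\qquad \cE^{111}_1(1).
\end{equation*}
They lie in $\cD[0,6]$ by \eqref{eq:step-1}. Their tensor products with $\cU$ lie
in $\cD[1,7]$ by \eqref{eq:step-2} and \eqref{eq:step-3}. This proves (2).
\end{proof}

\begin{corollary}\label{corollary:containments-X}
Let $E$ be one of the bundles
\begin{equation}\label{eq:test-bundles}
  \cO(t),\ \ \cU(t)\quad(0\le t\le4),\qquad \cU\otimes\cU(1),\qquad \cU\otimes\cU(2).
\end{equation}
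Then $E\otimes\Lambda^k\cU\in\cD[0,15]$ for all $k$.
\end{corollary}

\begin{proof}
For $\cO(t)$ and $\cU(t)$, twist Lemma~\ref{lemma:containments-X}(2). The two
parts of the lemma together give $\cU\otimes\cU\otimes\Lambda^k\cU\in\cD[-1,11]$.
The twists of this bundle by $\cO(1)$ and $\cO(2)$ lie in $\cD[1,13]$ and
$\cD[3,15]$.
\end{proof}

We now pass to $Z$. Let $\cB\subset\Db(Z)$ be the thick subcategory generated by
the restrictions of the bundles \eqref{eq:test-bundles}. By \eqref{eq:splitting}
it contains
\begin{equation}\label{eq:generators-B}
  \cO(t),\ \ \cS_i(t)\quad(0\le t\le4),\qquad \cS_i^2(1),\qquad \cS_i^2(2),
\end{equation}
where $\cS_i^2=\cS_i\otimes\cS_i$. Note that $\Sym^2\cS_i$ is a direct summand
of $\cS_i^2$.

\begin{lemma}\label{lemma:containments-Z}
Let $a_1,a_2,a_3\in\{0,1,2\}$, and suppose that $d=a_1+a_2+a_3$ satisfies
$1\le d\le5$. Then
\begin{equation*}
  \cS_1^{a_1}\cS_2^{a_2}\cS_3^{a_3}(t)\in\cB\qquad\text{for}\quad 0\le t\le5-d .
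\end{equation*}
\end{lemma}

\begin{proof}
Let $M$ be a vector bundle on $Z$ with $M(t+1)\in\cB$. Tensoring
\eqref{eq:factors-W} with $M(t+1)$, we see that if two of the bundles
\begin{equation}\label{eq:triple}
  M\cS_i(t),\qquad M\cS_j\cS_k(t),\qquad M\cS_i(t+1)
\end{equation}
lie in $\cB$, then so does the third. We argue by induction on $d$. The case
$d=1$ is part of \eqref{eq:generators-B}.

\smallskip
\noindent\emph{The case $d=2$.}
Taking $M=\cO$ in \eqref{eq:triple} gives $\cS_j\cS_k(t)\in\cB$ for $0\le t\le3$.
In view of \eqref{eq:generators-B}, it remains to treat $\cS_i^2$ and $\cS_i^2(3)$.
For $M=\cS_i$ the triple \eqref{eq:triple} reads
\begin{equation*}
  \cS_i^2(t),\qquad \cQ(t),\qquad \cS_i^2(t+1).
\end{equation*}
With $t=1$ it gives $\cQ(1)\in\cB$. Then \eqref{eq:factors-h} twisted by $\cO(2)$
gives $\cQ\in\cB$, and \eqref{eq:factors-h} twisted by $\cO(3)$ gives
$\cQ(2)\in\cB$. Now the same triple with $t=0$ and $t=2$ gives $\cS_i^2\in\cB$ and
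$\cS_i^2(3)\in\cB$.

\smallskip
\noindent\emph{The case $3\le d\le5$.}
Let $a_i$ be the smallest exponent. Then $a_i\le1$ because $d\le5$, and
$a_j,a_k\ge1$ because $d\ge3$. So our monomial is $M\cS_j\cS_k$, where $M$ and
$M\cS_i$ are monomials of degrees $d-2$ and $d-1$ with all exponents at most $2$.
For $0\le t\le5-d$, the bundles $M(t+1)$, $M\cS_i(t)$ and $M\cS_i(t+1)$ lie in
$\cB$ by induction. We conclude by \eqref{eq:triple}.
\end{proof}

\begin{corollary}\label{corollary:containments-Z}
For $\cN=\cS_1^{\oplus2}\oplus\cS_2^{\oplus2}$ and every $k$, the bundles
$\Lambda^k\cN$ and $\cS_3\otimes\Lambda^k\cN$ lie in~$\cB$.
\end{corollary}

\begin{proof}
We have
\begin{equation*}
  \textstyle\bigoplus_k\Lambda^k\cN\cong
  \big(\cO\oplus\cS_1\oplus\cO(1)\big)^{\otimes2}\otimes
  \big(\cO\oplus\cS_2\oplus\cO(1)\big)^{\otimes2}.
\end{equation*}
This is a direct sum of bundles $\cS_1^{a_1}\cS_2^{a_2}(t)$ with $a_1,a_2\le2$ and
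$0\le t\le4-a_1-a_2$. These bundles and their products with $\cS_3$ are covered by
\eqref{eq:generators-B} and Lemma~\ref{lemma:containments-Z}.
\end{proof}

\subsection{End of the proof}
\label{subsection:conclusion}

\begin{proposition}\label{proposition:full}
The right orthogonal of the collection \eqref{eq:collection} in $\Db(X)$ is zero.
\end{proposition}

\begin{proof}
Let $F$ be right orthogonal to \eqref{eq:collection}, and hence to $\cD[0,15]$.
By Lemma~\ref{lemma:Z} and Corollary~\ref{corollary:containments-X}, we can apply
Lemma~\ref{lemma:koszul} to $Z\subset X$ and to each bundle $E$ in
\eqref{eq:test-bundles}. It follows that $F|_Z$ is right orthogonal to $\cB$.

By Lemma~\ref{lemma:C} and Corollary~\ref{corollary:containments-Z}, we can now
apply Lemma~\ref{lemma:koszul} to $C\subset Z$, with $E=\cO$ and $E=\cS_3$. In view
of \eqref{eq:S-on-C}, the object $F|_C$ is right orthogonal to $\cO_{\bP^1}$ and
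$\cO_{\bP^1}(1)$. These generate $\Db(\bP^1)$, so $F|_C=0$. In particular, the
derived fibre of $F$ at $x$ is zero.

The bundles \eqref{eq:collection} are equivariant, so the same argument applies
to $g^*F$ for every $g\in\rG$. Thus all derived fibres of $F$ vanish, and $F=0$ by
Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The bundles \eqref{eq:collection} are equivariant (Lemma~\ref{lemma:Ttilde}) and
form an exceptional collection (Proposition~\ref{proposition:exceptional}). The
triangulated subcategory that they generate is therefore admissible, and by
Proposition~\ref{proposition:full} it is all of $\Db(X)$. The collection consists
of eight consecutive twists of $(\cO,\cU,\tT)$, so it is a rectangular Lefschetz
collection.

Finally, by Demazure's theorem \cite{De}, every automorphism of a rational
homogeneous space of type $\rF_4$ is induced by an element of $\rG$. Hence
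$\Aut(X)$ preserves the isomorphism class of each equivariant bundle.
\end{proof}

\end{document}
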